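# The Range of the Correspondence between the |Φ|⁶ Bose Liquid and Fractional Exclusion Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Thomas–Fermi approximation, the trapped one-dimensional $|\Phi|^6$ theory has the equidistant spectrum of the Calogero–Sutherland model. We keep the quantum pressure and determine how far this correspondence extends. We prove that the $n$-th density wave lies below its Calogero–Sutherland value by an amount asymptotically proportional to $n(n^2-1)(n^2-4)N^{-5/3}$, and we obtain the next term with an error bound uniform in $n$. The first $n$ frequencies converge together if and only if $n\ll N^{1/3}$. Exact revival after one trap period fails at every particle number and coupling. We also disprove a conjecture of Fei and Chen on transition densities and give their exact form.

## I. Introduction

A fluid equation can reproduce an integrable gas in the thermodynamic limit and still differ from it at every finite size. To use the fluid as a substitute for the gas, one must know up to which energy, and for how long, the two agree. We answer this question for the small oscillations of the $|\Phi|^6$ liquid.

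With $\hbar$, the mass and the trap frequency set to one, the Calogero–Sutherland (CS) model is

$$
H_{\rm CS}=\frac12\sum_{j=1}^N(-\partial_j^2+x_j^2)+\sum_{i<j}\frac{g(g-1)}{(x_i-x_j)^2},\qquad g>0 .
$$

Its levels are [1]

$$
E_0+\sum_{n=1}^N n\,m_n,\qquad m_n=0,1,2,\dots,\qquad E_0=\tfrac N2+\tfrac g2N(N-1).\tag{1}
$$

They describe an ideal gas with exclusion parameter $g$ [2].

Fei and Chen [3] compared this model with the field theory

$$
H=\frac12\int dx\left[|\Phi'|^2+x^2|\Phi|^2+\frac{\pi^2g^2}{3}|\Phi|^6\right],\qquad \int|\Phi|^2dx=N,
$$

whose $g=1$ case appears in Ref. [4]. They obtained the semicircle density, Chebyshev density waves and frequencies $\omega_n=n$, and inferred fractional exclusion statistics and coherent periodic motion. The equal spacing had also been found by Minguzzi *et al.* [5]. Both derivations drop the quantum pressure, which is not small at the edge of the cloud. Finite-size effects were examined only numerically.

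We treat the linearized problem without this approximation. Let $R^2/2$ be the chemical potential, and let $K=\pi g\int|\Phi'|^2dx$ in the ground state. Our main result is that there is an absolute constant $c>0$ such that, for all $3\le n\le cR^{2/3}$,

$$
\boxed{\ \omega_n=n-\frac{2n(n^2-1)(n^2-4)}{15\pi R^4}\left[K-\frac{\pi(n-1)}4+O\!\left(\frac{n^2}{R^{2/3}}\right)\right]\ }\tag{2}
$$

with an absolute implied constant. We also show that $R^2=2gN+O(1)$ and that $K/R^{2/3}$ has a positive limit. Hence, as $gN\to\infty$ with $3\le n=o((gN)^{1/3})$,

$$
n-\omega_n=\kappa\,\frac{n(n^2-1)(n^2-4)}{(2gN)^{5/3}}\,(1+o(1)),\tag{3}
$$

where the constant $\kappa>0$ is given in Eq. (14).

For the cubic equation, the Thomas–Fermi limit of a fixed mode was studied in Ref. [6]. Its edge layer was analyzed in Ref. [7], whose edge variable we borrow. The scale $N^{1/3}$, both as an edge cutoff and as the size of the edge energy, is anticipated by the power counting of Hellerman and Swanson [8]. On the CS side, exact transport equations have recently been derived [9]; they do not concern the $|\Phi|^6$ equation. We know of no earlier derivation of Eqs. (2) and (3).

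Below we discuss, in turn, the dynamical symmetry, the ground state, the density waves, the statistics and finite temperature. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with absolute constants.

## II. The Correspondence Between the |Φ|⁶ Theory and the Calogero–Sutherland Model

### A. SU(1,1) symmetry and the lowest modes

The Kohn mode and the SU(1,1) breathing mode [10] have frequencies 1 and 2. We show that the agreement stops there: for every $g$ and $N$,

$$
\omega_1=1,\qquad\omega_2=2,\qquad 2<\omega_3<3.\tag{4}
$$

Write the ground state as $\Phi=\phi/\sqrt{\pi g}$. Then

$$
-\phi''+x^2\phi+\phi^5=R^2\phi,\qquad\int\phi^2dx=\pi gN,\qquad K=\int\phi'^2dx .
$$

It is standard that for each $R>1$ the positive decaying solution is unique, even, strictly decreasing in $|x|$, and continuous in $R$ in the supremum norm. Put

$$
\rho=\phi^2,\quad q=\phi^4,\quad y=R^2-x^2,\quad b=-\frac{\phi'}{\phi},\quad P=\int_x^\infty x'\rho\,dx' .
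$$

Then $xb\ge0$, $P>0$, and

$$
b'=b^2+y-q,\qquad q'=-4bq.\tag{5}
$$

A perturbation $\phi+u+iv$ obeys $u_t=L_-v$ and $v_t=-L_+u$, where

$$
L_-=\tfrac12(-\partial^2+q-y)\ge0,\qquad L_+=L_-+2q>0 .
$$

The frequencies $0=\omega_0<\omega_1\le\omega_2\le\dots$ are defined by $L_+L_-v=\omega^2v$. Their squares are the min–max values of $\langle v,L_-v\rangle/\langle v,L_+^{-1}v\rangle$, so they are continuous in $R$.

Set $v=\phi\theta$. Far from the cloud, $\phi$ and the mode functions obey oscillator equations with perturbations of Gaussian smallness. At fixed $R$, therefore, $\theta$, $b$ and their derivatives grow at most polynomially. This justifies the integrations by parts below.

We have $\phi^{-1}L_-\phi=-\frac12\partial^2+b\partial$. On expanding $L_+L_-$ and using Eq. (5), all terms containing $q$ cancel:

$$
\tfrac14\theta''''-b\theta'''-y\theta''+x\theta'=\omega^2\theta.\tag{6}
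$$

This equation is exact. The last two terms on the left form the Chebyshev operator of Refs. [3,5]. The displacement $\xi=\theta'$ obeys

$$
\mathcal L\xi\equiv\tfrac14\xi''''-(b\xi'')'-y\xi''+3x\xi'+\xi=\omega^2\xi.\tag{7}
$$

By Eq. (5), the derivative of $\rho(q+\frac32b')$ is $-3x\rho$. Thus $3P/\rho=q+\frac32b'=y+b^2+\frac12b'$, which gives

$$
\rho\mathcal L\xi=\rho\xi-(3P\xi')'+\tfrac14(\rho\xi'')''.\tag{8}
$$

With $a=\partial+b$ we have $L_-=\frac12a^\dagger a$ and $\phi\mathcal L\phi^{-1}=\frac12aL_+a^\dagger$. So $\mathcal L$ is self-adjoint in $L^2(\rho\,dx)$, with eigenvalues $\omega_1^2,\omega_2^2,\dots$

The functions $1$ and $x$ are eigenfunctions with eigenvalues 1 and 4. If $\int\rho\xi=0$, then $\int\rho\xi^2\le\int P\xi'^2$. This known variance inequality [11] follows by applying Cauchy–Schwarz to $\xi(x)-\xi(x')$. Equation (8) then shows that every other eigenvalue exceeds 4.

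To bound $\omega_3$ from above, we first show that $\gamma=b/x$ is nondecreasing for $x>0$. For $z=x^2\gamma'$, Eq. (5) gives

$$
(\rho z)'=2x^2\rho\,(\gamma^2+2\gamma q-1).
$$

On a maximal interval where $z<0$, the last factor decreases strictly. But $\rho z$ vanishes at both ends, so its derivative must be negative before it is positive. No such interval exists. Also $\gamma$ is not constant, since $q$ would then be constant.

Let $\langle\cdot\rangle$ be the average with weight $\rho$. Put $m=\langle x^2\rangle$ and $\mathbb E f=2\langle xbf\rangle$. Integration by parts gives $\mathbb E1=1$, $\mathbb Ex^2=3m$ and $\mathbb E\gamma^{-1}=2m$.

The trial function $\xi=x^2-m$ is orthogonal to $1$ and $x$, and $(\mathcal L-9)\xi=-2b'+\text{const}$. Therefore

$$
\langle\xi(\mathcal L-9)\xi\rangle=-2\left(\mathbb E[\xi\gamma]-1\right).
$$

Both $\xi$ and $\gamma$ are nondecreasing in $|x|$, so

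$$
\mathbb E[\xi\gamma]\ge\mathbb E\xi\;\mathbb E\gamma=\mathbb E\gamma^{-1}\,\mathbb E\gamma>1 .
$$

Hence $\omega_3<3$, which completes Eq. (4).

By Eq. (1), every CS state returns up to a phase at $t=2\pi$. The third mode of the liquid does not return at that time, for any $g$ or $N$.

### B. Ground state density profile

We need the deviation from the semicircle up to and beyond the edge. Define

$$
\sigma=R^{2/3},\qquad s=y/\sigma,\qquad\Lambda=\sqrt{\sigma(1+|s|)} .
$$

Appendix A proves the following bounds for large $R$. For $s\ge-1$,

$$
\rho\asymp\Lambda,\qquad P\asymp\Lambda^3.\tag{9}
$$

Inside the cloud, where $s>0$,

$$
|\rho-\sqrt y|\lesssim\frac{\sqrt\sigma}{(1+s)^{5/2}},\qquad |b|\lesssim\frac{\sqrt\sigma}{1+s},\qquad|b'|\lesssim\frac{\sigma}{(1+s)^2},\tag{10}
$$

$$
\left|\phi'^2-\frac{x^2}{4y^{3/2}}\right|\lesssim\sigma^{3/2}\min(s^{-3/2},s^{-3}).\tag{11}
$$

Outside, where $s\le0$, there is a constant $c_0>0$ such that

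$$
|b|\asymp\Lambda\ge\frac{|x|}\sigma,\qquad|b'|\lesssim\Lambda^2,\qquad P\lesssim\sigma\rho,\qquad\rho\lesssim\sqrt\sigma\,e^{-c_0|s|}.\tag{12}
$$

In integrating such bounds, $dx$ may be replaced by $\sigma^{-1/2}ds$. For $|x|\ge R/2$ this is a change of variable. For $|x|\le R/2$ we have $s\asymp\sigma^2$, which gives the same order. In particular $\int|\rho-\sqrt{y_+}|\,dx=O(1)$, so $R^2=2gN+O(1)$.

The rescaled edge converges to the unique positive solution of

$$
4f''=f^5-tf,\qquad f\sim t^{1/4}\ \ (t\to+\infty),\qquad f,f'\to0\ \ (t\to-\infty),\tag{13}
$$

an equation of Hastings–McLeod type [12]. Appendix A also shows that $K/\sigma\to4\int f'^2dt$. Equation (3) thus follows from Eq. (2), with

$$
\kappa=\frac8{15\pi}\int_{-\infty}^\infty f'(t)^2\,dt.\tag{14}
$$

### C. Density-wave excitations and coherent evolution

We first prove Eq. (2), and then turn to the CS density waves. The proof compares each low mode with a Chebyshev polynomial, uniformly in the frequency. An exact identity then converts this comparison into the frequency shift.

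Let $\theta$ be an even or odd mode of frequency $\omega\ge2$. Assume $\nu\equiv\omega/\sigma\le\nu_0$, where $\nu_0$ is a small absolute constant; this forces $R$ to be large. Put $\xi=\theta'$, $\eta=\theta''$ and $k_0=\omega^2/R=\nu^2\sqrt\sigma$. Define the envelopes

$$
h=\begin{cases}(1+\nu^2s)^{-1},&s\ge0,\\ e^{\nu|s|},&s\le0,\end{cases}\qquad
k=k_0\begin{cases}h^{1/2},&s\ge0,\\ h,&s\le0.\end{cases}
$$

The number

$$
M=\max\Big(\sup_{|x|\le R}|\theta|,\ \sup_x|\xi|/k\Big)
$$

is finite because $\xi$ is polynomially bounded. Set $D=M\omega^4/R^2$.

*A second-order equation.* Integrating Eq. (8) gives

$$
A\eta\equiv3P\eta-\tfrac14(\rho\eta')'=(\omega^2-1)J,\qquad J=\int_x^\infty\rho\xi\,dx'.\tag{15}
$$

Since $\int\rho\xi=0$, the function $|J|$ is even. We claim that

$$
|J|\lesssim M\omega^2R^{-2}Ph.\tag{16}
$$

There are three regions in $x\ge0$.

1. For $x\ge R$, let $I=\int_x^\infty x'\rho h\,dx'$, so that $|J|\le M\omega^2R^{-2}I$. Integration by parts and $P\lesssim\sigma\rho$ give $I\le Ph+O(\nu)I$. Hence $I\lesssim Ph$.
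2. For $0\le s\le\nu^{-2}$, we have $x\asymp R$, $h\asymp1$ and $|\xi|\le Mk_0$, so Eq. (16) again follows.
3. For $s\ge\nu^{-2}$, the right side of Eq. (16) is $\asymp M\rho$. Integrate $\rho\xi=\rho\theta'$ by parts from $x$ to the point $s=\nu^{-2}$. Since $\rho$ is monotone and $|\theta|\le M$, this gives $|J|\lesssim M\rho$.

*Maximum principle.* For $0\le\alpha\le\nu$, the function $E=e^{-\alpha s}$ satisfies

$$
\frac{(\rho E')'}{\rho E}=\frac{4\alpha^2x^2}{\sigma^2}+\frac{2\alpha}\sigma-\frac{4\alpha xb}\sigma .
$$

For small $\nu_0$, this is at most $4P/\rho$ inside the cloud by Eq. (9), and nonpositive outside by Eq. (12). Thus $AE\ge2PE$. The same inequality holds for

$$
\tilde h=e^{-\nu s}+\nu^{-2}\int_0^{\nu^2}e^{-\alpha s}d\alpha\ \asymp\ h .
$$

The ratio $\eta/\tilde h$ vanishes at infinity. Evaluating Eq. (15) at its extrema gives $|\eta|\lesssim Dh$.

For $s\ge-1$, Eq. (15) now reads $\eta''-2b\eta'=O(\Lambda^2Dh)$, with $|b|\lesssim\Lambda$. Interpolation on intervals whose length is a small multiple of $1/\Lambda$ yields

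$$
|\eta'|\lesssim\Lambda Dh,\qquad|\eta''|\lesssim\Lambda^2Dh\qquad(s\ge0).\tag{17}
$$

*Comparison with a free wave.* Put $x=R\cos\vartheta$, with $0\le\vartheta\le\pi/2$. Then $\nu^2s=\omega^2\sin^2\vartheta$ and $\Lambda\asymp R(\vartheta+1/\sigma)$. Equation (6) becomes

$$
-\theta_{\vartheta\vartheta}-\omega^2\theta=F\equiv b\eta'-\tfrac14\eta'' .
$$

Since $\theta_\vartheta=0$ at $\vartheta=0$,

$$
(\theta_\vartheta+i\omega\theta)e^{-i\omega\vartheta}=i\omega\,\theta(R)-\int_0^\vartheta Fe^{-i\omega\vartheta'}d\vartheta' .
$$

For $\vartheta'\le1/\sigma$, Eq. (17) gives $|F|\lesssim\sigma D$. For $\vartheta'\ge1/\sigma$, it gives $|b\eta'|\lesssim\sigma Dh$. In this second range we write $\eta''=-\partial_{\vartheta'}\eta'/(R\sin\vartheta')$ and integrate by parts. The boundary terms are $O(D)$, and the new integrand is $O(\sigma Dh)$.

The whole integral is therefore

$$
O\big(\sigma D\min(\vartheta,1/\omega)\big)=O\big(M\omega\nu^2\min(\omega\vartheta,1)\big).
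$$

Taking real and imaginary parts gives

$$
\theta=\theta(R)\cos\omega\vartheta+O(M\nu^2),\qquad
\xi=\theta(R)\frac{\omega\sin\omega\vartheta}{R\sin\vartheta}+O(M\nu^2k).\tag{18}
$$

For $x\ge R$, integrating $|\eta|\lesssim Dh$ gives

$$
|\xi(x)-\xi(R)|\lesssim Mk\min(\nu^2|s|,\nu).\tag{19}
$$

Equations (18) and (19) imply $M\lesssim|\theta(R)|+\nu M$. For small $\nu_0$ we may therefore normalize $\theta(R)=1$, and then $M\lesssim1$.

Parity requires $\theta$ or $\xi$ to vanish at $\vartheta=\pi/2$. By Eq. (18),

$$
\omega=n+O(\nu^2)\tag{20}
$$

for an integer $n\ge2$ with the parity of $\theta$. Let $\Theta=T_n(x/R)$, where $T_n$ is the Chebyshev polynomial.

The Markov–Bernstein inequalities give $|\Theta^{(j)}|\lesssim k^j$ inside the cloud, for $1\le j\le5$. The same bound holds outside. Indeed, at $x=R\cosh\zeta$ a polynomial of degree at most $n$ is bounded by $e^{n\zeta}$ times its maximum on $[-R,R]$, and $n\zeta\le(n/\sigma)\sqrt{|s|}\le1+\nu|s|$. Equations (18)–(20) now give

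$$
|\xi-\Theta'|\lesssim\nu^2(1+s_-)\,k,\qquad s_-=\max(-s,0).\tag{21}
$$

*The frequency shift.* By Eq. (7), $\mathcal L\Theta'=n^2\Theta'+r$, where

$$
r=\tfrac14\Theta^{(5)}-(b\Theta''')'.
$$

Self-adjointness gives the exact identity

$$
(\omega^2-n^2)\int\rho\,\xi\Theta'\,dx=\int\rho\,\xi r\,dx.\tag{22}
$$

We estimate both sides using Sec. II B. In each estimate the exterior is controlled by the factor $e^{-c_0|s|}$.

On the left, $\int\rho k^2(1+s_-)\,dx\lesssim n^2$. Also

$$
\int\rho\Theta'^2dx=\int_{-R}^R\sqrt y\,\Theta'^2dx+O(k_0^2)=\frac{\pi n^2}2+O(k_0^2).
$$

By Eq. (21), the integral on the left of Eq. (22) equals $\frac{\pi n^2}2(1+O(\nu^2))$.

On the right, Eq. (10) gives

$$
|r|\lesssim\sigma k^3\left[(1+s)^{-2}+\nu^4h\right]\qquad(s\ge0),
$$

so that $\int\rho k|r|(1+s_-)\,dx\lesssim\sigma k_0^4$. We may thus replace $\xi$ by $\Theta'$ at a cost $O(\nu^2\sigma k_0^4)$. With $W=\Theta'\Theta'''$ and $\rho'=-2b\rho$, integration by parts gives

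$$
\int\rho\Theta'r=-2KW(R)-2\int\phi'^2\,[W-W(R)]+\int\rho\left[\tfrac12(\Theta''\Theta''')'+\tfrac14\Theta'\Theta^{(5)}\right].
$$

Here

$$
W(R)=\frac{n^2\tau}{R^4},\qquad\tau=T_n'''(1)=\frac{n^2(n^2-1)(n^2-4)}{15}.
$$

Since $W$ is even and $|W'|\lesssim k^5$, we have $|W-W(R)|\lesssim\nu^2k_0^4|s|e^{5\nu s_-}$. By Eq. (11), we may replace $\phi'^2$ in the first integral by $x^2/(4y^{3/2})$ on $(-R,R)$, at a cost $O(\nu^2\sigma k_0^4)$. Replacing $\rho$ by $\sqrt{y_+}$ in the second integral costs $O(k_0^6)$, which is smaller.

After these replacements the two integral terms sum to $I_n/R^4$. Writing $T=T_n(t)$,

$$
I_n=-\frac12\int_{-1}^1\frac{t^2(T'T'''-n^2\tau)}{(1-t^2)^{3/2}}dt+\int_{-1}^1\sqrt{1-t^2}\left[\tfrac12(T''T''')'+\tfrac14T'T^{(5)}\right]dt .
$$

The last term vanishes by orthogonality. Integrating the preceding term by parts and using $(1-t^2)T''=tT'-n^2T$, we find

$$
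I_n=\frac{n^2}2\int_{-1}^1\frac{\tau t^2-tTT'''}{(1-t^2)^{3/2}}\,dt .
$$

Write $tT'''=\tau e+(1-t^2)p$, where $e=1$ for even $n$, $e=t$ for odd $n$, and $\deg p<n$. The polynomial $p$ drops out by orthogonality. For even $j\ge0$ we have $\int_0^\pi(1-\cos j\vartheta)\sin^{-2}\vartheta\,d\vartheta=\pi j$. It follows that

$$
I_n=\tfrac\pi2\,n^2\tau\,(n-1).
$$

For $n\ge3$ we have $k_0^4\asymp n^2\tau/R^4$, and $K\lesssim\sigma$. Equation (22) becomes

$$
\omega^2-n^2=-\frac{4\tau}{\pi R^4}\left[K-\frac{\pi(n-1)}4+O\!\left(\frac{n^2}\sigma\right)\right].
$$

Dividing by $\omega+n=2n+O(\nu^2)$ gives the expression in Eq. (2).

*Counting the modes.* It remains to show that the frequency near $n$ is the $n$-th one. Fix $n\ge2$ and let $R\to\infty$.

The bounds above, with the envelopes taken at $\omega=n$, give $\int\rho r^2\lesssim\sigma^2k_0^6=n^{12}\sigma^{-7}\to0$. Since $\int\rho\Theta'^2\to\pi n^2/2$, at least one frequency tends to $n$. There is at most one, because by Eq. (21) two orthogonal modes would both equal $\Theta'+o(1)$ in $L^2(\rho\,dx)$. Hence $\omega_n\to n$ for every fixed $n$.

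Now take $n\ge3$ and decrease $R$, keeping $n+1\le\nu_0\sigma$. For small $\nu_0$, Eq. (20) forbids the values $n\pm\frac14$. By continuity, $|\omega_n-n|<\frac14$ throughout. This proves Eq. (2), with $c=\nu_0/2$.

Two consequences follow. First, in the range of Eq. (3), the $n$-th wave lags its CS counterpart by a phase $\pi$ after the time

$$
t_n\simeq\frac{\pi(2gN)^{5/3}}{\kappa\,n(n^2-1)(n^2-4)} .
$$

Second, Eq. (21) shows that its density profile $-(\rho\xi)'$ tends weakly to the shape $T_n(t)/\sqrt{1-t^2}$, where $t=x/R$.

*The CS density waves.* Let $\Psi_0$ be the CS ground state and $\rho_{\rm CS}$ its density. Fei and Chen considered the SU(1,1) tower

$$
\Psi_m=\sqrt{m!/(E_0)_m}\;L_m^{E_0-1}\Big(\sum_jx_j^2\Big)\Psi_0,
$$

where $L_m^{E_0-1}$ is a Laguerre polynomial and $(E_0)_m$ is the rising factorial. They conjectured that the transition density $\delta\rho_m=\langle\Psi_m|\sum_j\delta(x-x_j)|\Psi_0\rangle$ has the limiting shape $T_{2m}(t)/\sqrt{1-t^2}$. We show that this is true for $m=1$ and false for every $m\ge2$, at every $g$.

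The Laguerre generating function is

$$
\sum_m(1-\lambda)^mL_m^{E_0-1}(z)=\lambda^{-E_0}e^{z-z/\lambda}.
$$

The function $\Psi_0^2$ is a homogeneous function of degree $2E_0-N$ times $e^{-z}$, with $z=\sum_j x_j^2$. Multiplying it by the generating function therefore gives the ground-state probability density dilated by $\sqrt\lambda$. Hence, for all $N$ and $g$,

$$
\delta\rho_m(x)=\frac{(-1)^m}{\sqrt{m!\,(E_0)_m}}\;\partial_\lambda^m\left[\lambda^{-1/2}\rho_{\rm CS}(x/\sqrt\lambda)\right]_{\lambda=1}.\tag{23}
$$

At fixed $g$, the density $\rho_{\rm CS}/N$ converges weakly to the semicircle in the variable $t=x/\sqrt{2gN}$ [13]. Differentiation is continuous on distributions. The limiting shape of $\delta\rho_m$ is thus

$$
\partial_\lambda^m\left[\lambda^{-1}(\lambda-t^2)_+^{1/2}\right]_{\lambda=1}.
$$

For $m=1$ this is $T_2(t)/(2\sqrt{1-t^2})$. For $m\ge2$ it diverges as $(1-t^2)^{1/2-m}$, and so is not the conjectured function. The $g=1$ check in Ref. [3] used particle–hole states different from $\Psi_m$, and is unaffected.

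The Chebyshev waves belong to one-phonon states instead. This is essentially known from Dyson Brownian motion [14], and we include a short argument.

Let $F_n$ be $\sum_jT_n(x_j/\sqrt{2gN})$ minus its mean. The state $F_n\Psi_0$ lies in the levels up to $E_0+n$ [1]. For the Gaussian ensemble with $\beta=2g$, it is known that $\langle F_lF_n\rangle\to\delta_{ln}\,n/(4g)$ [13]. The semicircle law gives

$$
\langle F_n\Psi_0,(H_{\rm CS}-E_0)F_n\Psi_0\rangle=\tfrac12\langle|\nabla F_n|^2\rangle\to\frac{n^2}{4g}.
$$

The mean excitation energy thus tends to its largest possible value $n$, so the weight of the lower levels vanishes. The normalized projection $\chi_n$ of $F_n\Psi_0$ onto the level $E_0+n$ therefore satisfies $\langle\chi_n,F_l\Psi_0\rangle\to\delta_{ln}\sqrt{n/(4g)}$. These are the moments of a multiple of $T_n(t)/\sqrt{1-t^2}$.

### D. Fractional exclusion statistics

As in Ref. [3], we quantize the linearized liquid, which gives excitation energies $\sum_n\omega_nm_n$. Fix $g$ and let $N\to\infty$.

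Decrease $c$, if necessary, so that the bracket in Eq. (2) is $\asymp\sigma$. Then

$$
n-\omega_n\asymp(n/\sigma)^5,\qquad3\le n\le c\sigma.\tag{24}
$$

Since $\sigma\sim(2gN)^{1/3}$, this gives a sharp criterion:

$$
\max_{l\le n}|\omega_l-l|\to0\quad\Longleftrightarrow\quad n=o(N^{1/3}).\tag{25}
$$

Now pair each state of the liquid with the CS state in Eq. (1) that has the same occupation numbers. For CS excitation energy $\mathcal E\le c\sigma$, the two energies differ by

$$
\sum_n m_n(n-\omega_n)\lesssim(\mathcal E/\sigma)^5 .
$$

Modes with $n>c\sigma$ have $\omega_n\ge c\sigma-2$ and do not enter at low energy. The excitation spectrum of the exclusion gas, including multiplicities, is therefore reproduced up to $o(1)$ at all energies $o(N^{1/3})$. By Eq. (24), this level-by-level agreement fails at energies of order $N^{1/3}$.

### E. Finite temperature

Let $Z_\Phi$ and $Z_{\rm CS}$ be the partition functions of these two spectra, measured from their ground states. For temperatures $1\le T\le c\sigma/(9\ln\sigma)$, we find

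$$
\ln\frac{Z_\Phi}{Z_{\rm CS}}=(1+o(1))\,\frac{\kappa}{(2gN)^{5/3}\,T}\sum_{n\ge3}\frac{n(n^2-1)(n^2-4)}{e^{n/T}-1}.\tag{26}
$$

To see this, note that a mode with $n\le c\sigma$ contributes $\int_{\omega_n}^nd\omega/[T(e^{\omega/T}-1)]$. Equation (3) evaluates this for $n=o(\sigma)$, and Eq. (24) shows that the modes with $n\gg T$ are negligible.

For $n>c\sigma$, the inequality $L_+\ge L_-\ge\frac12(-\partial^2+x^2-R^2)$ gives $\omega_n\ge\max(c\sigma-2,\,n-R^2/2)$. These modes, and their CS counterparts, contribute $O(R^2e^{-c\sigma/T})=O(\sigma^{-6})$. This is negligible, because the right side of Eq. (26) is $\gtrsim\sigma^{-5}$.

For $T\gg1$, the right side becomes $(8\pi^6/63)\,\kappa\,T^5(2gN)^{-5/3}$. In particular $Z_\Phi/Z_{\rm CS}\to1$ throughout this temperature range, even where both partition functions diverge.

## III. Conclusion

We have replaced the leading-order correspondence between the $|\Phi|^6$ liquid and the CS gas by a uniform expansion with a proved remainder. The leading discrepancy comes from the edge and is of order $n^5N^{-5/3}$. It fixes the range of level-by-level agreement, the dephasing time, and the first correction to the partition function. We have also shown that the third frequency is never an integer, and that the conjectured transition densities must be replaced by Eq. (23).

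Our results for the liquid concern its linearized theory. We have not evaluated $c$ or $\kappa$ numerically, and we have not determined the individual frequencies beyond $n=cR^{2/3}$.

## Appendix A: Estimates for the ground state

We use the following comparison principle. If $\psi>0$ and $-\psi''/\psi+\psi^4\ge y$, then $\phi/\psi$ has no interior maximum above 1. If the reverse inequality holds, it has no interior minimum below 1. Both statements follow by comparing $\phi''/\phi=q-y$ with $\psi''/\psi$ at the extremum.

*Density.* On the interval $|t|<1$, where $t=\sqrt\sigma(x-x_0)$, use the barriers

$$
(\sup y_++3\sigma)^{1/4}(1-t^2)^{-1/2},\qquad\left(\inf y-\tfrac{\pi^2}4\sigma\right)^{1/4}\cos\frac{\pi t}2,
$$

the second whenever its prefactor is positive. The function $y_+$ varies by $O(\sigma)$ on this interval, so $|q-y_+|\lesssim\sigma$ everywhere. In particular, $|\phi/y^{1/4}-1|\le C_1/S$ at $s=S$, for large $S$.

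On $s\ge S$, take $\psi_\pm=y^{1/4}(1\pm C_1S^2s^{-3})$. For $S\ge2C_1$,

$$
|\psi_\pm''/\psi_\pm|\lesssim\sigma s^{-2},\qquad\pm(\psi_\pm^4-y)\ge C_1S^2\sigma s^{-2},
$$

with the first constant independent of $S$. Fixing $S$ large gives $\psi_-\le\phi\le\psi_+$. Hence $|q-y|\lesssim\sigma(1+s)^{-2}$ for $s\ge0$.

*Logarithmic derivative.* Suppose that a positive function satisfies $|\phi''/\phi|\lesssim\ell^{-2}$ on an interval of length $\ell$. Harnack's inequality then gives $|b|\lesssim1/\ell$ at the center. Take $\ell\asymp(1+s)/\sqrt\sigma$ inside the cloud and $\ell=1/\Lambda$ outside. This proves the upper bounds on $b$, and Eq. (5) gives those on $b'$. It also extends $q\asymp\sigma$ from $s=S$ down to $s=-1$.

For $s\ge S$, the function $w=\ln(\phi/y^{1/4})$ satisfies $w=O(s^{-3})$ and $w''=O(\sigma s^{-2})$. Interpolation gives

$$
|w'|=\left|b-\frac x{2y}\right|\lesssim\sqrt\sigma\,s^{-5/2}.
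$$

With $\phi'^2=b^2\rho$, these bounds prove Eqs. (10) and (11).

For $x\ge R$,

$$
b(x)=\frac1{\phi(x)}\int_x^\infty(q+|y|)\,\phi\,dx'\gtrsim\Lambda,
$$

as one sees by keeping only an interval of length $1/\Lambda$. Since $\sigma^2\Lambda^2\ge x^2$, we obtain $\rho'\le-2c_0x\rho/\sigma$. Integration gives the remaining bounds in Eq. (12). Integrating $x\rho$ then gives $P\asymp\Lambda^3$ for $s\ge-1$, which completes Eq. (9).

*Edge profile.* Put $f_R(t)=\sigma^{-1/4}\phi\big(R-t/(2\sqrt\sigma)\big)$. Then

$$
4f_R''=f_R^5-sf_R,\qquad s=t-\frac{t^2}{4\sigma^2},\qquad K=4\sigma\int_{-\infty}^{2\sigma^2}f_R'^2\,dt .
$$

By the bounds above, subsequences converge locally in $C^1$ to positive solutions of Eq. (13).

The solution is unique. For two solutions, the Wronskian $V=f_1'f_2-f_1f_2'$ obeys $4V'=f_1f_2(f_1^4-f_2^4)$. On a maximal interval where $f_1>f_2$, it starts nonnegative and increases. The ratio $f_1/f_2$ then cannot return to 1, either at a finite point or at $+\infty$, which is a contradiction.

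Finally, $f_R'^2\lesssim(1+t)^{-3/2}$ for $0\le t\le2\sigma^2$, and it decays exponentially for $t<0$, uniformly in $R$. Dominated convergence gives $K/\sigma\to4\int f'^2dt$.
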